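\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\es}{\varnothing}
\newcommand{\pq}{\preccurlyeq}

\begin{document}

\title{The Gan-Gross-Prasad problem for orthogonal and symplectic groups over an arbitrary finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Bessel multiplicities for orthogonal groups over every finite field, and all Fourier-Jacobi multiplicities for symplectic groups over every finite field of odd characteristic. The answer is a product formula in Lusztig's parameters. Earlier formulas required $q$ to be odd and large compared with the rank. In characteristic two we obtain the branching laws for $\OO^\pm_{2n}(q)\subset\Sp_{2n}(q)$ and $\Sp_{2n-2}(q)\subset\OO^\pm_{2n}(q)$.
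\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be any prime power, and fix a nontrivial additive character $\psi$ of $\Fq$. For $q$ odd, let $\chi$ be the quadratic character of $\Fq^\times$ and put $\cX=\{1,\chi\}$. For $q$ even, put $\cX=\{1\}$. Representations are complex, and $\langle\ ,\ \rangle$ is the inner product of characters. We begin with the two multiplicities of \cite{GGP}.

\subsection{Bessel case}
By a quadratic space we mean a pair $(V,Q)$ such that the radical of $(x,y)=Q(x+y)-Q(x)-Q(y)$ contains no nonzero isotropic vector. Embed $V$ in a quadratic space $\mathbb V$ of even dimension, and let $G(V)$ be the pointwise stabilizer of $V^\perp$ in $\OO(\mathbb V)$. Then $G(V)=\OO(V)$, except when $q$ is even and $\dim V=2n+1$. In that case $G(V)\cong\Sp_{2n}(q)\times\mathbb Z/2$. Every $u\in V$ with $Q(u)\ne0$ defines a reflection $r_u\in G(V)$. We write $G(V)^\circ$ for the rational points of the identity component.

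Let $V,W$ be quadratic spaces with $\dim V-\dim W=2\ell+1>0$. We can write $V=X\oplus V_1\oplus X^\vee$, where $X,X^\vee$ are isotropic with dual bases $e_i,e_i^\vee$ $(1\le i\le\ell)$ and $W$ is a hyperplane of $V_1=(X\oplus X^\vee)^\perp$. Let $\phi$ be a linear form on $V$ with kernel $X\oplus W\oplus X^\vee$, and let $N$ be the unipotent radical of the stabilizer of the flag $\langle e_1\rangle\subset\langle e_1,e_2\rangle\subset\dots\subset X$. If $n\in N$ acts on $X$ by the matrix $z$, put
\[
\psi_\ell(n)=\psi\Big(\sum_{i<\ell}z_{i,i+1}\Big),\qquad \nu(n)=\psi_\ell(n)\,\psi(\phi(ne_\ell^\vee)),
\]
with $\nu=1$ if $\ell=0$. For representations $\pi$ of $G(V)$ and $\pi'$ of $G(W)$, define
\[
m(\pi,\pi')=m(\pi',\pi)=\langle\pi,\pi'\otimes\nu\rangle_{G(W)N}.
\]
By Witt's theorem this does not depend on the choices. The basic case is $\ell=0$.

\subsection{Fourier-Jacobi case}
Let $q$ be odd, let $V$ be symplectic, and put $G(V)=G(V)^\circ=\Sp(V)$. Its transvections are $t_{u,a}(y)=y+a\langle u,y\rangle u$. The Weil representation $\omega_V$ \cite{Ge} comes with Heisenberg operators satisfying $h(u)h(y)=\psi(\frac12\langle u,y\rangle)h(u+y)$.

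Write $V=X\oplus W\oplus X^\vee$, and define $N$ and $\psi_\ell$ as above. Let $\nu$ be the tensor product of $\psi_\ell$ with the subspace of $\omega_V$ on which $h(be_i)=1$ for $i<\ell$ and $h(be_\ell)=\psi(b)$. This is the usual representation $\omega_W\otimes\psi_\ell$ of $G(W)N$. Define
\[
m_\psi(\pi,\pi')=m_{\bar\psi}(\pi',\pi)=\langle\pi,\pi'\otimes\nu\rangle_{G(W)N}.
\]
In the basic case $\ell=0$ this is $\langle\pi,\pi'\otimes\omega_V\rangle$.

\subsection{Classification of the irreducible representations}
For an integer $d$ and partitions $\alpha,\beta$, the \emph{symbol} $\Lambda=(d;\alpha,\beta)$ is the array with the two infinite rows
\[
a_i=\alpha_i-i+\tfrac{1+d}2,\qquad b_i=\beta_i-i+\tfrac{1-d}2\qquad(i\ge1).
\]
Adding a large constant and discarding the negative entries gives Lusztig's symbol of defect $d$ and rank $|\alpha|+|\beta|+\lfloor d^2/4\rfloor$. The transpose is $\Lambda^t=(-d;\beta,\alpha)$, and $\Lambda$ is \emph{cuspidal} if $\alpha=\beta=\es$. Put
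\[
E(\Lambda)=\sum_{i\ge1}(q^{a_i}-q^{b_i}).
\]
Then $E(\Lambda^t)=-E(\Lambda)$. If $\Lambda\ne\Lambda^t$, then $E(\Lambda)\ne0$, because the largest entry lying in only one row dominates the sum.

Let $\Phi$ be the set of orbits of $\overline{\mathbb F}_q^\times\setminus\{\pm1\}$ under $a\mapsto a^q$ and $a\mapsto a^{-1}$. An orbit $f$ is \emph{unitary} if it is a single Frobenius orbit, and \emph{linear} otherwise. The Lusztig correspondence attaches to an irreducible representation $\pi$ of $G(V)$ a partition $\rho(f)$ for each $f\in\Phi$, and a symbol $\Lambda_\lambda$, up to transposition, for each $\lambda\in\cX$. The symbols $\Lambda_1,\Lambda_\chi$ belong to the eigenvalues $1,-1$. For orthogonal groups their defects are congruent to $\dim V$ modulo $2$. For symplectic groups $\Lambda_1$ has odd defect and $\Lambda_\chi$ has even defect.

We order the rows by means of character values. Let $\Omega_\lambda$ be the sum of all reflections $r_u$ with weights $\lambda(Q(u))$, or of all transvections $t_{u,a}\ne1$ with weights $\lambda(a)$. Add the identity to it if $V$ is symplectic and $\lambda=1$. This central element acts on $\pi$ by a scalar $\Omega_\lambda(\pi)$. With $\gamma=\sum_b\psi(b^2/2)$, put
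\[
K_\lambda(V)=\begin{cases}q^{(\dim V-1)/2}&V\text{ orthogonal},\\ q^{\dim V/2}&V\text{ symplectic},\ \lambda=1,\\ \gamma\, q^{(\dim V-1)/2}&V\text{ symplectic},\ \lambda=\chi.\end{cases}
\]
By Proposition \ref{order} there is a unique choice $\Lambda_\lambda(\pi)$ between the symbol and its transpose such that
\begin{equation}\label{norm}
\Omega_\lambda(\pi)=K_\lambda(V)\,E(\Lambda_\lambda(\pi)),
\end{equation}
and $\rho$ together with these ordered symbols determines $\pi$. For symplectic groups we write $\Lambda_\chi^\psi(\pi)$. Replacing $\psi$ by $\bar\psi$ transposes this symbol exactly when $q\equiv3\pmod4$.

\subsection{The main result}
Call two symbols \emph{adjacent}, written $\Lambda\sim\Lambda'$, if
\[
|a_i-a_i'|=|b_i-b_i'|=\tfrac12\quad\text{for all }i.
\]
Write $\kappa\pq\kappa'$ if $\kappa'_i-1\le\kappa_i\le\kappa_i'$ for all $i$. Adjacency means that $d'=d+1$, $\alpha'\pq\alpha$ and $\beta\pq\beta'$, or that the same holds with $\Lambda,\Lambda'$ interchanged.

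For partitions $\kappa,\kappa'$, put $m_f(\kappa,\kappa')=0$ unless $|\kappa_i-\kappa_i'|\le1$ for all $i$. In the latter case let $n_j=\#\{i:\kappa_i=\kappa_i'=j\}$ for $j\ge1$, and put
\[
m_f(\kappa,\kappa')=\begin{cases}\prod_j(n_j+1)&f\text{ linear},\\ 1&f\text{ unitary and all }n_j\text{ even},\\ 0&\text{otherwise}.\end{cases}
\]

\begin{theorem}\label{main}
Let $\pi,\pi'$ be irreducible representations, with partitions $\rho(f),\rho'(f)$.

(i) Let $q$ be arbitrary, and let $\pi,\pi'$ belong to quadratic spaces whose dimensions have opposite parity. Then
\[
m(\pi,\pi')=\begin{cases}\prod_{f\in\Phi}m_f(\rho(f),\rho'(f))&\text{if }\Lambda_\lambda(\pi)\sim\Lambda_\lambda(\pi')\text{ for all }\lambda\in\cX,\\0&\text{otherwise}.\end{cases}
\]

(ii) Let $q$ be odd, and let $\pi,\pi'$ belong to symplectic spaces. Then
\[
m_\psi(\pi,\pi')=\begin{cases}\prod_{f\in\Phi}m_f(\rho(f),\rho'(-f))&\text{if }\Lambda_1(\pi)\sim\Lambda^{\bar\psi}_\chi(\pi')\text{ and }\Lambda^\psi_\chi(\pi)\sim\Lambda_1(\pi'),\\0&\text{otherwise}.\end{cases}
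\]
\end{theorem}

The parity assumption in (ii) is needed to define $\omega_V$. The multiplicities for the groups $G(V)^\circ$ follow from (i) by Frobenius reciprocity: one induces the representation on the even-dimensional side and extends the other. Since $m_f(\es,\kappa)$ is $1$ if $\kappa$ is a column and $0$ otherwise, we have two immediate consequences.

\begin{corollary}
If $\rho(f)=\es$ for all linear $f$, for instance if $\pi$ is cuspidal or quadratic unipotent, then all Bessel or Fourier-Jacobi multiplicities of $\pi$ are at most one.
\end{corollary}

\begin{corollary}
Let $q$ be even, and let $\pi$ be a unipotent representation of $\Sp_{2n}(q)$, extended trivially to $\Sp_{2n}(q)\times\mathbb Z/2$. Its restriction to $\OO^\pm_{2n}(q)$ is the multiplicity-free sum of the irreducible $\pi'$ such that $\Lambda_1(\pi')\sim\Lambda_1(\pi)$ and every $\rho'(f)$ is a column.
\end{corollary}

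The closest earlier results are due to Wang, following work of Liu and Wang \cite{LW}. In \cite{W1} he reduced both multiplicities to representations without the eigenvalues $\pm1$. His criterion combines a relation $\mathcal G$ on symbols, which is adjacency up to transposition, with a recursive ``strongly relevant'' condition on first occurrences in the theta correspondence. He computed the remaining factor in \cite{W2}. In \cite{W3} he gave a combinatorial form of the criterion, for a Lusztig correspondence normalized by theta lifting.

These papers assume that $q$ is odd and large enough for Srinivasan's theorem \cite{S}. For a fixed $q$ this covers only finitely many ranks, and the restriction is still imposed in \cite{LiW}. Theorem \ref{main} removes it and includes characteristic two, where we know of no earlier general formula. It also replaces the relevance conditions by the normalization \eqref{norm}.

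Our proof does not use the theta correspondence. Two linear identities and the positivity of multiplicities reduce the problem to cuspidal symbols, and a count then settles that case. Several ingredients have precedents.
\begin{itemize}
\item The first identity extends the Mackey arguments of \cite[\S\S15--16]{GGP}.
\item The second is the trace of a Jucys-Murphy operator, in the spirit of \cite{OV}. Such operators were studied for finite classical groups in \cite{DVV,LSZ}, and \cite{LSZ} uses them to distinguish representations. Hecke algebras were used in \cite{MQZ} to compute the theta correspondence.
\item The formula for Deligne-Lusztig characters is, for odd $q$, essentially that of Reeder \cite{R} and Liu-Ma-Shi \cite{LMS}. We give a different proof, which covers even $q$.
\item Recovering multiplicities from a uniform projection and positivity is an idea of Pan \cite{P}.
\end{itemize}

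Sections \ref{s2} and \ref{s3} collect the results that we quote. Section \ref{s4} justifies \eqref{norm}, and Section \ref{s5} proves the two identities. The reduction to cuspidal symbols is made in Section \ref{s6}, and Section \ref{s7} completes the proof.

\section{Harish-Chandra series}\label{s2}

We work in the span of the irreducible characters of all $G(V)$, with $V$ running over isometry classes. For a representation $\tau$ of $\GL_k(q)$, let $I_\tau\pi=\tau\rtimes\pi$ denote parabolic induction, and let $I_\tau^*$ be its adjoint. For $\lambda\in\cX$, viewed as a character of $\GL_1(q)$, put $F_\lambda=I_\lambda$. The Mackey formula gives
\begin{equation}\label{mackey}
F_\lambda^*I_\tau=I_\tau F_\lambda^*+2I_{\partial\tau},
\end{equation}
where $\partial$ is the adjoint of $\tau\mapsto\lambda\times\tau$. Call an irreducible $\sigma$ \emph{$\lambda$-cuspidal} if $F_\lambda^*\sigma=0$.

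We recall some facts from \cite{Z}. Let $\tau^{(i)}$ be the $i$-th derivative of $\tau$, a representation of $\GL_{k-i}(q)$, with $\tau^{(0)}=\tau$. The restriction of $\tau$ to the mirabolic subgroup $M$ is
\begin{equation}\label{mira}
\tau|_M=\bigoplus_{i=1}^k\Ind_{\GL_{k-i}U_i}^M(\tau^{(i)}\otimes\psi_i).
\end{equation}
Here $U_i$ is the unipotent radical of type $(k-i,1,\dots,1)$, and $\psi_i$ is the generic character of its lower $i\times i$ block. The map $D\tau=\sum_i\tau^{(i)}$ is a ring homomorphism, and $\partial$ commutes with each derivative. For cuspidal $\tau$ we have $D\tau=\tau+1$. Identify unipotent characters with Schur functions, so that $s_{(k)}$ is trivial. Then $Ds_\kappa=\sum_{\mu\pq\kappa}s_\mu$.

\section{Deligne-Lusztig characters and Lusztig correspondence}\label{s3}

A maximal torus $T$ of $G(V)^\circ$ is a product of cyclic groups $T_i$ of order $q^{k_i}-\epsilon_i$, where $\epsilon_i=\pm1$. We call $(k_i,\epsilon_i)$ the \emph{type} of $T_i$. Put $\varepsilon(T)=\prod(-1)^{k_i-1}$ for even orthogonal groups, and $\varepsilon(T)=\prod(-1)^{k_i-1}\epsilon_i$ otherwise. Define
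\[
\bR_{T,\theta}=\varepsilon(T)\sum_V\Ind_{G(V)^\circ}^{G(V)}R_{T,\theta}.
\]
The sum runs over the spaces of the given kind (even orthogonal, odd orthogonal or symplectic) having $T$ as a maximal torus. It has two terms for odd orthogonal groups with $q$ odd, and one term otherwise.

Each component $\theta_i$ belongs to an orbit $f\in\Phi$ or to some $\lambda\in\cX$. Thus $(T,\theta)$ amounts to conjugacy classes $w_f$ in symmetric groups $S_{r_f}$ and $w_\lambda$ in hyperoctahedral groups $W_{r_\lambda}$. Put $z_f=1$ for linear $f$ and $z_f=-1$ for unitary $f$. A cycle of $w_f$ of length $k$ gives a factor of type $(k|f|/2,z_f^k)$. A cycle of $w_\lambda$ of length $k$ and sign $\epsilon$ gives a factor of type $(k,\epsilon)$.

Let $G_f$ be the corresponding general linear or unitary group. Let $G_\lambda$ be of type $B$ or $C$ if $\Lambda_\lambda$ has odd defect, and $\OO^\pm_{2r_\lambda}(q)$ if it has even defect. Write $R_w$ for the unipotent Deligne-Lusztig characters of these groups, induced from the identity component if necessary. Let $\bR_w=\pm R_w$ have positive degree. The unipotent character $\kappa$ of $G_f$ is
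\begin{equation}\label{typeA}
\pm\frac1{r_f!}\sum_{w\in S_{r_f}}\chi^{\kappa^t}(w)\bR_w .
\end{equation}
Characters of $W_r$ are labelled by bipartitions, with $((r),\es)$ trivial. On $W_r$ we have $\bR_w=\mathrm{sgn}(w)R_w$ for odd defect and $\bR_w=\mathrm{sgn}'(w)R_w$ for even defect, where $\mathrm{sgn}=(\es,(1^r))$ and $\mathrm{sgn}'=((1^r),\es)$. Put $R_{\alpha,\beta}=|W_r|^{-1}\sum_w\chi^{\alpha,\beta}(w)R_w$.

For $n\ge0$, let $\cC_n$ be the set of $2^n$ symbols in which each of the numbers $\frac{n-1}2,\frac{n-3}2,\dots,-\frac{n-1}2$ lies in exactly one row, and the remaining entries of both rows are $-\frac{n+1}2,-\frac{n+3}2,\dots$. Its members satisfy $|d|\le n$, with equality exactly for the cuspidal ones. Put $\delta_k=(k,k-1,\dots,1)$, and $\delta_k=\es$ for $k\le0$.

The following facts hold for all $q$. They are due to Lusztig \cite{L1,L2,L3} and, for the Hecke algebras, Howlett and Lehrer \cite{HL}; see also \cite[Ch.~4]{GM}. For the full orthogonal groups with $q$ odd see \cite{AMR,LSZ}. For $q$ even, $G(V)^\circ$ has connected centre and one passes to $G(V)$ by Clifford theory.

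\begin{proposition}\label{lus}
(i) Fix the kind of space. Each datum $(\rho,\{\Lambda_\lambda,\Lambda_\lambda^t\})$ with the appropriate parities belongs to exactly $2^j$ pairs $(V,\pi)$. Here $j$ is the number of $\lambda$ with $\Lambda_\lambda\ne\Lambda_\lambda^t$, where $\lambda=1$ is not counted for symplectic groups.

(ii) The multiplicity of $\pi$ in $\bR_{T,\theta}$ is the product of the multiplicities of the $\rho(f)$ in $\bR_{w_f}$ and of the $\Lambda_\lambda$ in $\bR_{w_\lambda}$.

(iii) A representation $\sigma$ is $\lambda$-cuspidal if and only if its symbol $\Lambda_\lambda$ is cuspidal, say of defect $\pm d$ with $d\ge0$. Every $\pi$ occurs in $F_\lambda^n\sigma$ for a unique such $\sigma$ and $n$. The algebra $\mathrm{End}(F_\lambda^n\sigma)$ is the Hecke algebra of type $B_n$ with parameters $q^d$ and $q$. The constituent $\sigma_{\alpha,\beta}$ has the datum of $\sigma$, with $\Lambda_\lambda$ replaced by $(d;\alpha,\beta)$. Under $\sigma_{\alpha,\beta}\mapsto s_\alpha\otimes s_\beta$, induction by $s_\kappa\otimes(\lambda\circ\det)$ is multiplication by the coproduct $\Delta s_\kappa$.

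(iv) The sum of the unipotent characters with symbols in $\cC_{2k+1}$, one for each pair $\{\Lambda,\Lambda^t\}$, is $2^kR_{\delta_k,\delta_k}$. The sum of the unipotent characters of both groups $\OO^\pm_{2k^2}(q)$ with symbols in $\cC_{2k}$ is $2^kR_{\delta_k,\delta_{k-1}}$.
\end{proposition}

Part (iv) is the row of Lusztig's Fourier matrix belonging to the special symbol. For the nonsplit group, its sign is fixed by the positivity of the degree.

\section{Ordering the rows of the symbols}\label{s4}

Put $v=q^{1/2}$ and $E_\lambda(\pi)=\Omega_\lambda(\pi)/K_\lambda(V)$. Let $\pi$ be an irreducible representation of $G(V_0)$, and let $V$ be the sum of $V_0$ and a hyperbolic plane. Then $F_\lambda\pi=\bigoplus_L\pi_L$, where $L$ runs over the isotropic lines of $V$.

For isotropic vectors put $[x',x]=-(x',x)$ in the orthogonal case and $[x',x]=\langle x',x\rangle$ in the symplectic case. If $[x',x]\ne0$, exactly one reflection or transvection $g_{x',x}$ takes $x$ to $x'$. It is $r_{x'-x}$ or $t_{x'-x,1/[x',x]}$, and its weight is $\lambda([x',x])$. Define an endomorphism $\J=\J_\lambda$ of $F_\lambda\pi$ by
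\[
\J|_{\pi_L}=\sum_{L'\not\perp L}\lambda([x',x])\,g_{x',x},\qquad L=\langle x\rangle,\quad L'=\langle x'\rangle .
\]
Replacing $x'$ by $ax'$ multiplies $g_{x',x}|_{\pi_L}$ by $\lambda(a)$. So each term depends only on $L$ and $L'$.

\begin{lemma}\label{J}
(i) On $F_\lambda\pi$ we have $\Omega_\lambda=q\Omega_\lambda(\pi)+(q-1)\J$, and $\Omega_\mu=q\Omega_\mu(\pi)$ for $\mu\ne\lambda$.

(ii) If $\tau\rtimes\pi$ is irreducible, then $E_\lambda(\tau\rtimes\pi)=E_\lambda(\pi)$.

(iii) If $\pi$ is $\lambda$-cuspidal, then $\J^2=qK_\lambda(V_0)^2+(q-1)\Omega_\lambda(\pi)\J$.
\end{lemma}

\begin{proof}
A reflection or transvection with direction $u$ stabilizes a $k$-dimensional isotropic subspace $X$ if and only if $u\perp X$. Each reflection or transvection of $X^\perp/X$ has $q^k$ such lifts. In the symplectic case there are also $q^k-1$ transvections with $u\in X$, which act trivially on the fibre. Their total weight is $q^k-1$ for $\mu=1$ and $0$ for $\mu=\chi$. So the terms of $\Omega_\mu$ that stabilize $X$ act on its fibre by $q^k\Omega_\mu(\pi)$. Taking traces gives (ii). For $k=1$ the other terms are the $g_{x',x}$, and summing over the generators $x'$ of each line $L'$ gives (i).

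For (iii), expand $\J^2$ over triples $(L,L',L'')$. The terms with $L''=L$ give $q^{\dim V_0}$ in the orthogonal case and $\lambda(-1)q^{\dim V_0+1}$ in the symplectic case. In both cases this is $qK_\lambda(V_0)^2$. The terms with $L''\perp L$ and $L''\ne L$ form an endomorphism supported on the middle double coset, which is zero because $F^*_\lambda\pi=0$.

For the remaining terms take $[x'',x]=1$, identify $V_0$ with $\langle x,x''\rangle^\perp$, and write $x'=x''+sx+u$ with $u\in V_0$. Then $[x',x]=1$ and $[x'',x']=s\ne0$. In the orthogonal case $s=Q(u)$, and in the symplectic case $s$ is arbitrary. Each $g_{y',y}$ fixes $\langle y,y'\rangle^\perp$ pointwise. It follows that $g_{x'',x}^{-1}g_{x'',x'}g_{x',x}$ fixes $x$ and induces on $V_0$ the map $r_u$, respectively $t_{u,1/s}$. The sum of these maps with weights $\lambda(s)$ is $(q-1)\Omega_\lambda$.
\end{proof}

\begin{proposition}\label{order}
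There is a unique ordering $\Lambda_\lambda(\pi)$ satisfying \eqref{norm}, and it has the following properties.

(i) Proposition \ref{lus}(iii) holds for ordered symbols. That is, if $\Lambda_\lambda(\sigma)=(d;\es,\es)$, the constituents of $F^n_\lambda\sigma$ can be labelled so that $\Lambda_\lambda(\sigma_{\alpha,\beta})=(d;\alpha,\beta)$, and the other ordered symbol is that of $\sigma$.

(ii) Twisting by the nontrivial character of $G(V)/G(V)^\circ$ transposes all symbols. Scaling the form by a nonsquare transposes only $\Lambda_\chi$. These operations act transitively on each set in Proposition \ref{lus}(i), and the ordered symbols distinguish its members.
\end{proposition}

\begin{proof}
Let $\sigma$ be a $\lambda$-cuspidal representation of $G(V_0)$, and put $K=K_\lambda(V_0)$. On $F_\lambda\sigma$, the operator $\J$ is a multiple of the standard generator of the Hecke algebra. So the ratio of its eigenvalues is $-q^{\pm d}$, and by Lemma \ref{J}(iii) their product is $-qK^2$. For a suitable sign of $d$ they are therefore $Kv^{1+d}$ and $-Kv^{1-d}$. Their sum gives
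\begin{equation}\label{Ecusp}
E_\lambda(\sigma)=\frac{v^d-v^{-d}}{v-v^{-1}}=E(d;\es,\es).
\end{equation}
Label the constituents of $F_\lambda^n\sigma$ so that $\alpha$ is attached to the first eigenvalue. This labelling is that of Proposition \ref{lus}(iii) or its transpose.

Let $T_0$ be the operator $\J$ of the innermost factor of $F^n_\lambda\sigma$. Let $T_1,\dots,T_{n-1}$ be the standard generators from $\GL_n$, with eigenvalues $q$ and $-1$. The operator $\J$ of the outermost factor is the Jucys-Murphy element $T_{n-1}\cdots T_1T_0T_1\cdots T_{n-1}$. Indeed, for $y$ orthogonal to $x$ and $x'$, the passage from the flag $\langle x\rangle\subset\langle x,y\rangle$ to $\langle x'\rangle\subset\langle x',y\rangle$ factors uniquely through $\langle y\rangle\subset\langle x,y\rangle$ and $\langle y\rangle\subset\langle x',y\rangle$, with middle step $g_{x',x}$. This gives the formula inductively.

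By \cite{AK}, on the constituent obtained by adding a box of content $c$, this element acts by $q^{n-1+c}$ times the eigenvalue of $T_0$ attached to that component. By Lemma \ref{J}(i), $E_\lambda$ therefore increases by $q^{a+1}-q^a$ when an entry $a$ of the first row becomes $a+1$. It decreases by $q^{b+1}-q^b$ when an entry $b$ of the second row becomes $b+1$. With \eqref{Ecusp} this proves \eqref{norm}.

Uniqueness holds because $E(\Lambda)\ne E(\Lambda^t)$ when $\Lambda\ne\Lambda^t$. The other symbol is unchanged by Lemma \ref{J}(i). Finally, the two operations in (ii) preserve the unordered datum and change the signs of the $E_\lambda$ as stated. Hence each orbit has at least $2^j$ elements with distinct ordered symbols, and Proposition \ref{lus}(i) gives (ii).
\end{proof}

\section{Multiplicities and parabolic induction}\label{s5}

We now treat both cases together, writing $m$ for $m_\psi$. In the orthogonal case put $\hat\tau=\tau$, $\hat\lambda=\lambda$ and $\hat f=f$. In the symplectic case put $\hat\tau=\tau\otimes(\chi\circ\det)$, $\hat\lambda=\lambda\chi$ and $\hat f=-f$. Invariants of the first argument of $m$ are normalized with $\psi$, and those of the second with $\bar\psi$. Interchanging the arguments replaces $\psi$ by $\bar\psi$, so each statement below also holds with the arguments interchanged.

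\subsection{Reduction to the basic case}

\begin{proposition}\label{HC}
For all $\tau,\pi,\pi'$ we have $m(\tau\rtimes\pi,\pi')=\sum_im(\pi,I^*_{\hat\tau^{(i)}}\pi')$. In particular,
\begin{equation}\label{R1}
m(F_\lambda\pi,\pi')=m(\pi,F_{\hat\lambda}^*\pi')+m(\pi,\pi').
\end{equation}
\end{proposition}

\begin{proof}
Let $B_j$ be the operator which raises $\dim V$ by $j$ and satisfies $\langle B_j\pi,\pi'\rangle=m(\pi',\pi)$. Its adjoint is the operator $B_{-j}$ for $\bar\psi$. We must show that
\[
Z_j(\tau):=B_jI_\tau-\sum_iI_{\hat\tau^{(i)}}B_{j+2i}
\]
vanishes for all $j$. Let $\tau$ be a representation of $\GL_k(q)$ and $\pi$ one of $G(V_0)$.

\emph{Step 1: $Z_{-1}=0$ in the orthogonal case.} Let $W=\ker\phi\subset V$. By Witt's theorem, $G(W)$ has at most two orbits on the $k$-dimensional isotropic subspaces $X$ of $V$. The orbit with $X\subset W$ contributes $I_\tau B_{-1}\pi$ to the restriction of $\tau\rtimes\pi$.

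For $X\not\subset W$, write $X=Y\oplus\langle x\rangle$ with $Y=X\cap W$. The stabilizer of $X$ in $G(W)$ is $(\GL(Y)\times G(V_0))U$. Here $U$ is the unipotent radical of the stabilizer of $Y$, and $V_0$ is identified with the hyperplane orthogonal to $x$ in $(Y^\perp\cap W)/Y$. The image of this stabilizer in $\GL(X)$ is the mirabolic subgroup, so we may insert \eqref{mira}.

The $i$-th summand is induced through a parabolic subgroup with Levi factor $\GL_{k-i}\times G(W')$, where $\dim W'=\dim V_0+2i-1$. The inducing representation is trivial on its unipotent radical. On the Levi factor it is $\tau^{(i)}\otimes(\pi\otimes\nu)$, where $\nu$ is the Bessel character with $\ell=i-1$. So this summand contributes $I_{\tau^{(i)}}B_{2i-1}\pi$.

\emph{Step 2: $Z_0=0$ in the symplectic case.} The representation $\omega_V\otimes(\tau\rtimes\pi)$ is induced from $\omega_V\otimes\tau\otimes\pi$ on the stabilizer of $X$. Decompose $\omega_V$ under $h(X)$. The invariants are $(\chi\circ\det)\otimes\omega_{V_0}$ and contribute $I_{\hat\tau}B_0\pi$. The other eigenspaces are permuted transitively, and the stabilizer of one has mirabolic image in $\GL(X)$. Insert \eqref{mira} again. On this eigenspace $\GL_{k-i}$ acts by $\chi\circ\det$, and the eigenspace twisted by $\psi_i$ is the representation $\nu$ with $\ell=i$. So the $i$-th summand contributes $I_{\hat\tau^{(i)}}B_{2i}\pi$.

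\emph{Step 3: $Z_{-2}(\lambda)=0$ in the symplectic case.} For $\ell=1$ we have $B_{-2}F_\lambda\pi=(F_\lambda\pi\otimes\nu)^N$. The group $G(W)N$ is the stabilizer of $e_1$, and it has at most three orbits on lines. The line $\langle e_1\rangle$ contributes nothing, since $\nu^N=0$. The line $\langle e_1^\vee\rangle$ has stabilizer $G(W)$ and contributes $\pi\otimes\omega_W=B_0\pi$.

The third orbit contains the lines $\langle x\rangle\subset W$. The stabilizer of $\langle x\rangle$ in the Heisenberg group $N$ is the preimage of $x^\perp$. Its elements in the direction $x$ act trivially on $\pi$. Their invariants in $\nu$ form the representation $\nu$ for $V_0$, on which $\GL_1$ acts by $\chi$. So this orbit contributes $F_{\hat\lambda}B_{-2}\pi$.

\emph{Step 4: all $j$.} Since $D$ is multiplicative,
\[
Z_j(\lambda\times\tau)=F_{\hat\lambda}Z_j(\tau)+Z_{j+2}(\tau)+Z_j(\lambda)I_\tau .
\]
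Hence $Z_j=0$ for $j\ge-1$, and so $Z_j(\lambda)=0$ for $j\ge-2$. Put $\delta(Y)=F^*_{\hat\lambda}Y-YF^*_\lambda$ for an operator $Y$. Taking adjoints gives $\delta(B_j)=B_{j-2}$ for $j\le2$. Whenever this identity is known for $j,j+2,\dots,j+2k$, formula \eqref{mackey} gives
\begin{equation}\label{down}
\delta(Z_j(\tau))=Z_{j-2}(\tau)+2Z_j(\partial\tau).
\end{equation}
For $k=1$ this applies to all $j\le0$, and its last term is zero. So $Z_j(\mu)=0$ for all $j$ and all $\mu\in\cX$, by downward induction. Taking adjoints again gives $\delta(B_j)=B_{j-2}$ for all $j$. Now \eqref{down} holds for all $\tau$ and $j$, and downward induction finishes the proof.
\end{proof}

For $k\ge3$, let $\tau_k$ be the cuspidal representation of $\GL_k(q)$ attached to a faithful character of $\mathbb F_{q^k}^\times$. It is not self-dual, since $q^k-1>q^j+1$ for $j<k$.

\begin{corollary}\label{basic}
Let $\pi,\pi'$ be irreducible, and let $k\ne k'$ be at least $3$ and larger than the dimensions of both spaces. Then $\tau_k\rtimes\pi$ and $\tau_{k'}\rtimes\pi'$ are irreducible, and
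\[
m(\tau_k\rtimes\pi,\tau_{k'}\rtimes\pi')=m(\pi,\pi').
\]
\end{corollary}

\begin{proof}
Irreducibility follows from the Mackey formula. Apply Proposition \ref{HC} in each argument. The terms containing $I^*_{\hat\tau_k}$ or $I^*_{\hat\tau_{k'}}$ vanish, by comparison of cuspidal supports.
\end{proof}

Since $k-k'$ is arbitrary, we can move any pair to any prescribed difference of dimensions of the same parity, whatever the value of $q$.

\subsection{A trace identity}
Fix $\lambda$. Write $E=E_\lambda$ on the first argument of $m$, and $E=E_{\hat\lambda}$ on the second.

\begin{proposition}\label{trace}
Let $\pi,\pi'$ be irreducible. Let $\pi_1$ and $\pi_0'$ run over the constituents of $F_\lambda\pi$ and $F^*_{\hat\lambda}\pi'$, with multiplicities. Then
\begin{equation}\label{R2}
\begin{split}
q\sum_{\pi_1}\frac{E(\pi_1)-E(\pi)}{q-1}\,m(\pi_1,\pi')={}&v\sum_{\pi_0'}\frac{E(\pi')-E(\pi_0')}{q-1}\,m(\pi,\pi_0')\\
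&+\big(vE(\pi')-E(\pi)\big)\,m(\pi,\pi').
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Induction by $\tau_k$ commutes with $F_\lambda$ and $F^*_\lambda$, and preserves $E$ by Lemma \ref{J}(ii). By Corollary \ref{basic} we may therefore assume that $(F_\lambda\pi,\pi')$ is in the basic case, with $F_\lambda\pi$ on the larger space in the orthogonal case. Let $\pi$ belong to $V_0$, let $F_\lambda\pi$ belong to $V$, and put $K=K_\lambda(V_0)$. By Lemma \ref{J}(i), $K$ times the left side of \eqref{R2} is the trace of $\J$ on the space whose dimension is $m(F_\lambda\pi,\pi')$. We compute this trace from two diagonal blocks.

\emph{Orthogonal case.} Let $\pi'$ belong to $W=\ker\phi\subset V$. As a representation of $G(W)$,
\[
F_\lambda\pi=\bigoplus_{L\subset W}\pi_L\ \oplus\bigoplus_{L\not\subset W}\pi_L=F_\lambda(B_{-1}\pi)\oplus\Ind_{G(V_0)}^{G(W)}\pi .
\]
The diagonal block of $\J$ on the first summand is the operator $\J$ for $W$.

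On the second summand, choose the generators with $\phi(x)=1$. Then the $g_{x',x}$ are exactly the reflections $r_u$ with $u\in W$ and $u\not\perp x$. The remaining reflections of $W$ are those of $W\cap x^\perp\cong V_0$. So the second block is $\Omega_\lambda-\Omega_\lambda(\pi)$, with $\Omega_\lambda$ taken for $W$.

Take traces on $\mathrm{Hom}_{G(W)}(\pi',\cdot)$ and use $K_\lambda(W)=vK$. The two blocks give $K$ times the two terms on the right of \eqref{R2}.

\emph{Symplectic case.} We prove the version with the arguments interchanged, in which the relevant space is $\mathrm{Hom}(\pi',F_\lambda\pi\otimes\omega_V)$. We have
\begin{equation}\label{weil}
\omega_V(t_{u,a})=\frac{\chi(a)\gamma}q\sum_{b}\psi\Big(-\frac{b^2}{2a}\Big)h(bu).
\end{equation}
Indeed, both sides conjugate the operators $h(y)$ in the same way, and both fix the vectors invariant under $h(\Fq u)$.

For $c\in\{0,1\}$ put $P^c_x=q^{-1}\sum_b\psi(-bc)h(bx)$. For each line $L=\langle x\rangle$, the identity of $\omega_V$ is $P_x^0+\sum_{0\ne y\in L}P_y^1$. Therefore
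\[
F_\lambda\pi\otimes\omega_V=\bigoplus_L\pi_L\otimes P^0_x\omega_V\ \oplus\ \bigoplus_{x\ne0}\pi_{\langle x\rangle}\otimes P^1_x\omega_V=F_{\hat\lambda}(\pi\otimes\omega_{V_0})\oplus B_2\pi .
\]
Let $g_{x',x}=t_{u,a}$ with $u=x'-x$. Then $h(bx')=\psi(-b^2/2a)h(bu)h(bx)$, so \eqref{weil} gives
\[
P^c_{x'}P^c_x=\chi(a)\gamma^{-1}\omega_V(g_{x',x})P_x^c .
\]
Hence the first diagonal block of $\J_\lambda\otimes1$ is $\gamma^{-1}\J_{\hat\lambda}$. On the fibre at $x$, the second block is $\gamma^{-1}$ times the sum, with weights $\hat\lambda$, of the transvections that move $x$.

We now sum the transvections that fix $x$. For $u\perp x$ with $u\notin L$, formula \eqref{weil} gives
\[
\sum_s\omega_V(t_{u+sx,a})P^1_x=\chi(a)\gamma P^1_x,\qquad \omega_V(t_{x,a})P_x^1=\psi(a/2)P_x^1 .
\]
So their sum with weights $\hat\lambda$ is $\gamma\Omega_1(\pi)$ if $\lambda=1$, and $\gamma\Omega_\chi(\pi)-1$ if $\lambda=\chi$. In both cases the second block is $\gamma^{-1}\Omega_{\hat\lambda}-\Omega_\lambda(\pi)$.

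Finally, $\gamma\bar\gamma=q$ gives $\gamma^{-1}K_{\hat\lambda}(V)=vK$, where the constant for $\pi'$ is formed with $\psi$ and that for $\pi$ with $\bar\psi$. Taking traces gives \eqref{R2} as before.
\end{proof}

\section{The Gan-Gross-Prasad problem: reduction to cuspidal symbols}\label{s6}

\begin{proposition}\label{series}
Let $\sigma$ be $\lambda$-cuspidal of defect $d$, and let $\sigma'$ be $\hat\lambda$-cuspidal of defect $d'$. Then $m(\sigma_{\alpha,\beta},\sigma'_{\alpha',\beta'})$ equals $m(\sigma,\sigma')$ if $(d;\alpha,\beta)\sim(d';\alpha',\beta')$, and is zero otherwise.
\end{proposition}

Note that $d-d'$ is odd. Put $c=m(\sigma,\sigma')$.

\subsection{Vanishing result}

\begin{lemma}\label{van}
If $c\ne0$, then $d'=d\pm1$. If $c=0$ or $d'=d+1$, then
\[
m(\sigma_{\es,\beta},\sigma'_{\alpha',\es})=0\quad\text{unless }\beta=\alpha'=\es .
\]
\end{lemma}

\begin{proof}
Write $F_\lambda\sigma=\sigma_++\sigma_-$, where $\sigma_+=\sigma_{(1),\es}$ and $\sigma_-=\sigma_{\es,(1)}$, and similarly for $\sigma'$. By \eqref{norm}, the quotients $(E(\sigma_\pm)-E(\sigma))/(q-1)$ are $v^{d-1}$ and $-v^{-d-1}$. So \eqref{R1} and \eqref{R2} read
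\begin{align*}
m(\sigma_+,\sigma')+m(\sigma_-,\sigma')&=c,\\
v^{1+d}m(\sigma_+,\sigma')-v^{1-d}m(\sigma_-,\sigma')&=\big(vE(\sigma')-E(\sigma)\big)c .
\end{align*}
By \eqref{Ecusp}, the number $vE(\sigma')-E(\sigma)$ is strictly increasing in $d'$. It equals $v^{1+d}$ at $d'=d+1$, and $-v^{1-d}$ at $d'=d-1$. Multiplicities are nonnegative, so $c\ne0$ forces $d'=d\pm1$.

Suppose that $c=0$ or $d'=d+1$. The equations give $m(\sigma_-,\sigma')=0$. With the arguments interchanged they give $m(\sigma,\sigma'_+)=0$. For the pair $(\sigma,\sigma_+')$, the identities \eqref{R1} and \eqref{R2} now read
\begin{align*}
m(\sigma_+,\sigma_+')+m(\sigma_-,\sigma_+')&=c,\\
v^{1+d}m(\sigma_+,\sigma_+')-v^{1-d}m(\sigma_-,\sigma_+')&=v^{d'}c .
\end{align*}
Hence $m(\sigma_-,\sigma'_+)=0$. This proves the assertion when $|\beta|,|\alpha'|\le1$.

We continue by induction on $|\beta|+|\alpha'|$. If $|\beta|\ge2$, remove a box from $\beta$ to obtain $\mu\ne\es$. By positivity and \eqref{R1},
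\[
m(\sigma_{\es,\beta},\sigma'_{\alpha',\es})\le m(F_\lambda\sigma_{\es,\mu},\sigma'_{\alpha',\es})=m\big(\sigma_{\es,\mu},\ \sigma'_{\alpha',\es}+F^*_{\hat\lambda}\sigma'_{\alpha',\es}\big).
\]
The right side is zero by induction. The case $|\alpha'|\ge2$ is symmetric.
\end{proof}

\subsection{Non-vanishing result}

\begin{proof}[Proof of Proposition \ref{series}]
By Lemma \ref{van} and symmetry, we may assume that $c=0$ or $d'=d+1$. Identify both series with $\mathrm{Sym}\otimes\mathrm{Sym}$, where $\mathrm{Sym}$ is the ring of symmetric functions. By Propositions \ref{lus}(iii) and \ref{HC}, $m$ is a bilinear form $M$ satisfying
\begin{equation}\label{rel}
M(\Delta g\cdot u,u')=M(u,\Delta(Dg)^\perp u'),\qquad M(u,\Delta g\cdot u')=M(\Delta(Dg)^\perp u,u')
\end{equation}
for all $g\in\mathrm{Sym}$. Here $\perp$ denotes the adjoint of multiplication.

As a module over $\Delta(\mathrm{Sym})$, the ring $\mathrm{Sym}\otimes\mathrm{Sym}$ is generated by the $1\otimes s_\beta$, and also by the $s_{\alpha'}\otimes1$. By induction on the total degree, a solution of \eqref{rel} is therefore determined by its values on the pairs $(1\otimes s_\beta,\,s_{\alpha'}\otimes1)$.

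Consider
\[
M_0(u,u')=\langle(D\otimes1)u,(1\otimes D)u'\rangle .
\]
It satisfies \eqref{rel}. Indeed, $D$ is multiplicative, $(D\otimes1)\Delta=(1\otimes D)\Delta=\Delta D$, and $D$ commutes with every $g^\perp$. The value of $M_0$ on $(s_\alpha\otimes s_\beta,\,s_{\alpha'}\otimes s_{\beta'})$ is $1$ if $\alpha'\pq\alpha$ and $\beta\pq\beta'$, and is $0$ otherwise. By Lemma \ref{van}, $M$ and $cM_0$ agree on the determining pairs. Thus $M=cM_0$.
\end{proof}

\section{The Gan-Gross-Prasad problem: cuspidal symbols}\label{s7}

\subsection{Deligne-Lusztig characters}
Let $T=\prod T_i$ and $S=\prod S_j$ be tori on the two sides. A \emph{matching} $\varphi$ is a type-preserving bijection from a set $I$ of factors of $T$ to a set $J$ of factors of $S$, together with one of the $2k_i$ Weyl group identifications $T_i\to S_j$ for each matched pair. These identifications are generated by Frobenius and inversion, and they count as distinct even if they agree on rational points. Put $\epsilon(\varphi)=\prod_{i\in I}\epsilon_i$.

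Put $\hat\eta=\eta$ in the orthogonal case. In the symplectic case, let $\hat\eta$ be $\eta$ multiplied by the quadratic character $\chi_j$ of each $S_j$. Call $\varphi$ \emph{compatible} with $(\theta,\eta)$ if $\theta=\hat\eta\circ\varphi$ on $T_I=\prod_{i\in I}T_i$. Put $c_0=2^{|\cX|}$ in the orthogonal case and $c_0=1$ in the symplectic case.

\begin{proposition}\label{DL}
For all $(T,\theta)$ and $(S,\eta)$,
\[
m(\bR_{T,\theta},\bR_{S,\eta})=c_0\sum_{\varphi\text{ compatible}}\epsilon(\varphi).
\]
\end{proposition}

\begin{proof}
Induction by $\tau_k$ adds a factor of type $(k,+)$ to the torus. For large $k\ne k'$ this creates no new matching. So by Corollary \ref{basic} it suffices to treat the basic case.

\emph{Step 1: dependence on $\theta$ and $\eta$.} For $s\in T$, let $C(s)$ be its centralizer in $G(V)$. Let $f_s$ be the class function supported on the elements with semisimple part conjugate to $s$, such that $u\mapsto f_s(su)$ is the Green function of $T$ in $C(s)^\circ$ induced to $C(s)$. The character formula \cite[Theorem 7.2.8]{C} says that $\Ind\,R_{T,\theta}=\sum_s\theta(s)f_s$.

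Put $I=\{i:s_i\ne1\}$. Then $C(s)=C_I\times G(V^s)$, where $C_I$ is the centralizer of $s$ on $(s-1)V$. Define $f_{s'}$ and $J$ likewise for $s'\in S$. The pairing of $f_s$ and $f_{s'}$ vanishes unless $s$ and $s'$ are conjugate. In that case the factor $C_I$ is common to both centralizers. The orthogonality relations for Green functions \cite[\S7.6]{C}, applied to this factor, show that the pairing is
\[
\frac{\#\{\varphi:I\to J\ \text{with}\ \varphi(s)=s'\}}{|T_I|}\;U(T_{I^c},S_{J^c}).
\]
Here $U$ is the basic pairing of the Green functions of the remaining tori.

In the symplectic case there is one further factor, the Weil character on $(s-1)V$. On elements without the eigenvalue $1$, this character depends only on the semisimple part, and at $s'$ it equals $\prod_{j\in J}\epsilon_j\chi_j(s_j')$ \cite{Ge,T}. In the orthogonal case the same sign $\epsilon(\varphi)$ arises from $\varepsilon(T)\varepsilon(S)$.

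Now sum over $s$, $s'$ and the isometry classes of the spaces. Absorbing the remaining signs in $U$, we get
\[
m(\bR_{T,\theta},\bR_{S,\eta})=\sum_\varphi\epsilon(\varphi)\prod_{i\in I}\Big(\delta_i-\frac1{|T_i|}\Big)\,U(T_{I^c},S_{J^c}),
\]
where $\delta_i=1$ if $\theta=\hat\eta\circ\varphi$ on $T_i$, and $\delta_i=0$ otherwise. Expanding the product gives
\begin{equation}\label{N}
m(\bR_{T,\theta},\bR_{S,\eta})=\sum_{\varphi\text{ compatible}}\epsilon(\varphi)\,A(T_{I^c},S_{J^c}),
\end{equation}
where $A$ depends only on the tori.

We must show that $A=c_0$. By \eqref{N} and induction on the number of factors, it is enough to verify the proposition for one choice of $(\theta,\eta)$ for each $(T,S)$.

\emph{Step 2: the symplectic case.} Take $\theta=\eta=1$, so that only the empty matching is compatible. All constituents have $\Lambda_\chi=(0;\es,\es)$. The symbols adjacent to this one are $(1;\es,(1^n))$ and its transpose, which label the Steinberg character. By Proposition \ref{series}, applied for both $\lambda$, only the two Steinberg characters contribute. Their multiplicity is $m(1,1)=1$, computed on the zero space. Each occurs once in its character $\bR$, so the pairing is $1$.

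\emph{Step 3: the orthogonal case.} Let $T$ be on the odd-dimensional side, and allow arbitrary dimensions. Take $\theta=1$, and take $\eta_j\ne1$ whenever $S_j$ is nontrivial.

Suppose first that all $\eta_j\ne1$. Only the empty matching is compatible, and the constituents of $\bR_{S,\eta}$ have $\Lambda_1=(0;\es,\es)$. As in Step 2, only the extensions of the Steinberg character contribute from $\bR_{T,1}$. Proposition \ref{series} gives
\[
m(\bR_{T,1},\bR_{S,\eta})=\sum_L\sum_\sigma m(\sigma,\bR_{S,\eta}),
\]
where $L$ runs over the $c_0/2$ quadratic spaces of dimension one, and $\sigma$ over the two characters of $G(L)$.

Let $W$ be the space of $S$. If $W=0$, the inner sum is $2$. Otherwise $N$ is a maximal unipotent subgroup of $G(W)^\circ$ and $\nu$ is nondegenerate. The inner sum is then the pairing of $\bR_{S,\eta}|_{G(W)^\circ}$ with a Gelfand-Graev character. This restriction is a sum of two Deligne-Lusztig characters, each normalized to have positive degree. Each has pairing $1$ with a Gelfand-Graev character \cite[Ch.~14]{DM}. So the inner sum is again $2$, and the total is $c_0$.

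A factor $S_j$ is trivial only when $q=2$ and its type is $(1,+)$. Then $\bR_{S,\eta}=F_1\bR_{S_0,\eta}$, where $S_0$ omits $S_j$. Let $T$ have $a$ factors of this type, and let $T_0$ omit one of them. The Mackey formula gives $F_1^*\bR_{T,1}=2a\bR_{T_0,1}$, so \eqref{R1} gives
\[
m(\bR_{T,1},\bR_{S,\eta})=m(\bR_{T,1},\bR_{S_0,\eta})+2a\,m(\bR_{T_0,1},\bR_{S_0,\eta}).
\]
The sum over matchings satisfies the same recursion, since $S_j$ is either unmatched or matched in one of $2a$ ways. Induction on the number of trivial factors completes the proof.
\end{proof}

A compatible matching pairs cycles of $w_f$ with cycles of $w'_{\hat f}$, and cycles of $w_\lambda$ with cycles of $w'_{\hat\lambda}$. By Proposition \ref{lus}(ii), the form $m$ on uniform functions is therefore $c_0$ times a tensor product of local forms, one for each $f$ and each $\lambda$.

\begin{lemma}\label{local}
(i) The local form at $f$ takes the value $\pm m_f(\kappa,\kappa')$ on the unipotent characters $\kappa,\kappa'$.

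(ii) Let $|n-n'|=1$. The local form at $\lambda$ takes the value $2^{\min(n,n')}$ on the sums attached to $\cC_n$ and $\cC_{n'}$ in Proposition \ref{lus}(iv).

(iii) There are exactly $2^{n+1}$ adjacent pairs in $\cC_n\times\cC_{n+1}$.
\end{lemma}

\begin{proof}
(i) Two cycles of length $k$ have $k$ compatible identifications, each of sign $z_f^k$. So the local form on $(\bR_w,\bR_{w'})$ is the character of
\[
\sum_jz_f^j\,\Ind_{S_j\times S_{r-j}\times S_{r'-j}}^{S_r\times S_{r'}}1,
\]
with $S_j$ embedded diagonally. By \eqref{typeA} and Pieri's rule, its value on $\kappa,\kappa'$ is $\pm\sum z_f^{|\mu|}$, summed over the $\mu$ with $\mu\pq\kappa$ and $\mu\pq\kappa'$.

Such $\mu$ exist only if $|\kappa_i-\kappa'_i|\le1$ for all $i$. In that case $\mu_i=\min(\kappa_i,\kappa_i')$ wherever $\kappa_i\ne\kappa_i'$. Among the $n_j$ rows of common length $j$, any number of the lowest may be shortened. So the sum is $\pm\prod_j(1+z_f+\dots+z_f^{n_j})$.

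(ii) Put the side of odd defect first. All $2k$ identifications of two cycles of the same type are compatible. The sign of a matched pair cancels against the normalizing signs. So the local form on $(R_w,R_{w'})$ is the character of
\[
\sum_j\Ind_{W_j\times W_{r-j}\times W_{r'-j}}^{W_r\times W_{r'}}(1\otimes\mathrm{sgn}\otimes\mathrm{sgn}').
\]
By Pieri's rule, its value on $(R_{\alpha,\beta},R_{\alpha',\beta'})$ is $1$ if $\alpha\pq\alpha'$ and $\beta'\pq\beta$, and is $0$ otherwise. This condition holds for $(\delta_k,\delta_k)$ and $(\delta_{k'},\delta_{k'-1})$ when $k'\in\{k,k+1\}$. The required value is thus $2^{k+k'}=2^{\min(n,n')}$.

(iii) Let $\Lambda\in\cC_n$ be adjacent to $\Lambda'\in\cC_{n+1}$. Working down from the largest entry, we see that the $n$ largest entries of $\Lambda'$ are the $n$ largest entries of $\Lambda$ increased by $\frac12$, in the same rows. The entry $-n/2$ of $\Lambda'$ can be placed in either row, and both choices give an adjacent symbol.
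\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix $\rho,\rho'$, and put $m_0=\prod_fm_f(\rho(f),\rho'(\hat f))$. Call $(\pi,\pi')$ an \emph{adjacent pair} if it has these partitions and $\Lambda_\lambda(\pi)\sim\Lambda_{\hat\lambda}(\pi')$ for all $\lambda$.

Apply Proposition \ref{series} for each $\lambda$ in turn, using Proposition \ref{order}(i). It shows that $m(\pi,\pi')=0$ unless the pair is adjacent. It also shows that the multiplicity of an adjacent pair is unchanged when every symbol is replaced by the cuspidal symbol of the same defect.

It remains to prove that $m(\sigma,\sigma')=m_0$ for every adjacent pair with cuspidal symbols. Let $n_\lambda$ and $n'_\lambda$ be the absolute values of the defects of $\Lambda_\lambda(\sigma)$ and $\Lambda_{\hat\lambda}(\sigma')$. We use induction on $\sum_\lambda(n_\lambda+n_\lambda')$.

Let $\Pi$ be the sum of all $\pi$ with partitions $\rho$ and with $\Lambda_\lambda(\pi)\in\cC_{n_\lambda}$ for all $\lambda$. Define $\Pi'$ similarly from $\rho'$ and the $n'_\lambda$. Both are uniform, by \eqref{typeA} and Proposition \ref{lus}(ii) and (iv). Since $m(\Pi,\Pi')\ge0$, Lemma \ref{local}(i) and (ii) give
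\begin{equation}\label{count}
m(\Pi,\Pi')=m_0\cdot c_0\prod_\lambda2^{\min(n_\lambda,n_\lambda')}.
\end{equation}

We claim that the coefficient of $m_0$ is the number of adjacent pairs among the constituents of $\Pi$ and $\Pi'$. In the orthogonal case every ordering of the symbols occurs exactly once, so the claim is Lemma \ref{local}(iii). In the symplectic case all orderings of the symbol of even defect occur. Exactly one ordering of the symbol of odd defect occurs, and by Proposition \ref{order}(ii) it does not depend on the ordering of the other symbol. Adjacency is preserved by transposing both symbols. So the count for each $\lambda$ is half of that in Lemma \ref{local}(iii), and the claim follows.

If one of these adjacent pairs has a noncuspidal symbol, then the sum of the absolute values of its defects is smaller. Its multiplicity is therefore $m_0$ by induction. The remaining adjacent pairs have the same unordered data as $(\sigma,\sigma')$. In the symplectic case $(\sigma,\sigma')$ is the only such pair. In the orthogonal case they are obtained from $(\sigma,\sigma')$ by applying the operations of Proposition \ref{order}(ii) to both members at once, and these operations preserve $m$.

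Thus all the remaining pairs have multiplicity $m(\sigma,\sigma')$, and \eqref{count} forces $m(\sigma,\sigma')=m_0$. This argument also covers the first step of the induction, where no noncuspidal symbol occurs. \qed

\end{document}
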